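# Second-order eigenvalue asymptotics for mixed-state Gabor multipliers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feichtinger, Halvdansson and Luef found the leading term of the eigenvalue counting function of a mixed-state Gabor multiplier on a dilated domain $R\Omega\subset\mathbb R^{2d}$, and later work bounded the error. We determine the second term. It is $R^{2d-1}$ times an explicit integral over $\partial\Omega$. The formula holds for every lattice, under an optimal moment condition on the window, and for a class of domains containing all convex bodies. It can fail for a domain with $C^\infty$ boundary. For windows of finite uncertainty we also prove a sharp Balian–Low type theorem: every interval $(a,b)$ with $0<a<b<1$ contains on the order of $R^{2d-1}$ eigenvalues. Together these results give uniform convergence of the eigenvalues to a continuous profile.

## 1. Introduction

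Gabor multipliers are the discrete counterparts of time-frequency localization operators, and quantum harmonic analysis [16] allows their window to be an operator. Let $\Lambda\subset\mathbb R^{2d}$ be a lattice, let $\pi(x,\omega)\psi(t)=e^{2\pi i\omega\cdot t}\psi(t-x)$, and let $S$ be a positive trace-class operator on $L^2(\mathbb R^d)$ with $\sum_{\lambda\in\Lambda}\pi(\lambda)S\pi(\lambda)^*=I$. The *mixed-state Gabor multiplier* of a compact set $\Omega$ is
$$G^S_{\Omega,\Lambda}=\sum_{\lambda\in\Omega\cap\Lambda}\pi(\lambda)S\pi(\lambda)^*.$$
Let $N_R(t)$ be the number of eigenvalues of $G^S_{R\Omega,\Lambda}$ exceeding $t\in(0,1)$. The main eigenvalue theorem of Feichtinger, Halvdansson and Luef [5, Section 4.3], which extends the rank-one result of [6], is the law
$$\frac{N_R(t)}{|R\Omega\cap\Lambda|\operatorname{tr}(S)}\to1\qquad\text{as }R\to\infty .$$

Under a first-moment condition on the window, Halvdansson [9] bounded the error in this law by a multiple of the perimeter. Marceca, Romero, Speckbacher and Valentini [14] obtained such bounds with better dependence on $t$, uniformly over fine lattices. An exact boundary coefficient was found by Feichtinger, Nowak and Pap [7] for the single quantity $\operatorname{tr}(G-G^2)$, when $d=1$, $S$ has rank one and $\Omega$ is a lattice polygon. They left open for which other domains that limit exists.

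Full two-term formulas are known in neighbouring settings. See [4] for multidimensional Toeplitz matrices, and Oldfield [15] for continuous localization operators with Schwartz windows and $C^2$ domains. To our knowledge, none was known for Gabor multipliers.

In Section 4 we prove that
$$N_R(t)=|R\Omega\cap\Lambda|\operatorname{tr}(S)+\Xi(t)R^{2d-1}+o(R^{2d-1})\tag{1.1}$$
for all but countably many $t$, and also in $L^1(0,1)$. The coefficient $\Xi$ is an integral over $\partial\Omega$ of spectral data of the multipliers of half-spaces. Our only further assumption on $S$ is a finite first moment, and this is necessary for the $L^1$ statement. The domain may be any convex body, any Lipschitz polyhedron, any domain with real-analytic boundary, or almost any rotation of a given Lipschitz domain. In contrast with [15], smoothness is not enough: we construct a $C^\infty$ domain for which (1.1) fails for every $t$ and the limit of [7] does not exist. The geometric input is a limit theorem for lattice sums, proved in Section 3.

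In Section 5 we show that $\Xi$ is strictly decreasing if $S$ has finite second moments in time and frequency. Lower bounds derived from $\operatorname{tr}(G-G^2)$, as in [6], concern intervals with endpoints near $0$ and $1$. We obtain a lower bound of order $R^{2d-1}$ in every subinterval. It follows that the eigenvalues converge uniformly to a continuous profile. For continuous localization operators with Gaussian window such a profile was conjectured in [10], and Camper and Guan [3] derived it from [15] for $C^2$ domains.

**Notation:** We put $D=2d$ and $\alpha_z(S)=\pi(z)S\pi(z)^*$. The covolume of $\Lambda$ is $v$, the $(D-1)$-dimensional Hausdorff measure is $\sigma$, and $B(y,r)$ is a closed ball. We write $|E|$ for cardinality or Lebesgue measure, $\chi_E$ for an indicator function or multiplication by it, and $\mathcal S^p$ for the Schatten classes. The eigenvalues $\lambda_1^{R\Omega}\ge\lambda_2^{R\Omega}\ge\cdots$ of $G^S_{R\Omega,\Lambda}$ are repeated according to multiplicity and padded with zeros. Always $R\ge1$. Constants $c,C>0$ may depend on $S,\Lambda,\Omega$, but not on $R$.

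## 2. Preliminaries

We need multipliers of infinite subsets of the lattice and some standard facts on Lipschitz boundaries.

### 2.1. Mixed-state Gabor multipliers

Throughout, $S$ is a *density operator with respect to* $\Lambda$ in the sense of [5]. That is, $S$ is positive and trace-class, and $\sum_\lambda\alpha_\lambda(S)=I$ strongly. Apply $\alpha_z$ to this identity and integrate over a fundamental domain. Since $\int\alpha_z(S)\,dz=\operatorname{tr}(S)I$ weakly [16], we get $\operatorname{tr}(S)=v$.

The map
$$V:L^2(\mathbb R^d)\to\mathcal K:=\ell^2(\Lambda;L^2(\mathbb R^d)),\qquad V\psi(\lambda)=S^{1/2}\pi(\lambda)^*\psi,$$
is an isometry. For any $E\subset\Lambda$ put $G_E=V^*\chi_EV=\sum_{\lambda\in E}\alpha_\lambda(S)$. Then
$$0\le G_E\le I,\qquad I-G_E=G_{\Lambda\setminus E},\qquad \pi(\mu)^*G_E\pi(\mu)=G_{E-\mu}\quad(\mu\in\Lambda).\tag{2.1}$$
We identify the subsets of $\Lambda$ with the compact product space $\mathcal X=\{0,1\}^\Lambda$. The maps $E\mapsto\chi_E$ and $E\mapsto G_E$ are strongly continuous on $\mathcal X$. By polynomial approximation, so is $E\mapsto f(G_E)$ for $f\in C[0,1]$.

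The function $\tilde S(\lambda)=\operatorname{tr}(S\alpha_\lambda(S))$ is even and non-negative, with sum $\operatorname{tr}(S)$. Its moments are
$$M_j(S)=\sum_{\lambda\in\Lambda}|\lambda|^j\tilde S(\lambda).$$
For finite $E$ we have
$$\operatorname{tr}(G_E-G_E^2)=\sum_{\mu\in E}\sum_{\kappa\in\Lambda\setminus E}\tilde S(\kappa-\mu)=\frac12\sum_{\lambda\in\Lambda}\tilde S(\lambda)\,|E\triangle(E-\lambda)|.\tag{2.2}$$

### 2.2. Lipschitz domains

A *Lipschitz domain* is the closure $\Omega$ of a non-empty bounded open set which, near each boundary point and in suitable orthonormal coordinates, is the region below a Lipschitz graph. Put $E_R=R\Omega\cap\Lambda$ and $G_R=G_{E_R}$. Covering $\partial\Omega$ by finitely many graphs and comparing lattice points with fundamental cells gives
$$\sigma(R\partial\Omega\cap B(y,L))\ge cL^{D-1}\qquad(y\in R\partial\Omega,\ 0<L\le R),\tag{2.3}$$
$$\#\{\mu\in\Lambda\cap B(y,L):\operatorname{dist}(\mu,R\partial\Omega)\le r\}\le CrL^{D-1}\qquad(y\in\mathbb R^D,\ 1\le r\le L).\tag{2.4}$$
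In particular, only $O(R^{D-1})$ lattice points lie within a fixed distance of $R\partial\Omega$, and $R^{-D}|E_R|\operatorname{tr}(S)\to|\Omega|$. Moreover,
$$|E_R\triangle(E_R-\lambda)|\le C|\lambda|R^{D-1}\qquad(\lambda\in\Lambda).\tag{2.5}$$
Indeed, this holds for the vectors of a basis of $\Lambda$, and the left side is even and subadditive in $\lambda$.

By the theorems of Rademacher and Lebesgue, $\sigma$-almost every $x\in\partial\Omega$ is *regular* in the following sense. There is an outer unit normal $n=n(x)$ such that, for all $L,\varepsilon>0$ and all sufficiently large $R$,
$$\{z\in B(0,L):z\cdot n\le-\varepsilon\}\subset R(\Omega-x)\cap B(0,L)\subset\{z:z\cdot n\le\varepsilon\},\tag{2.6}$$
and surface measure on $R(\partial\Omega-x)$ converges vaguely to surface measure on $n^\perp$.

## 3. Boundary sums on lattices

For a unit vector $n$ and $s\in\mathbb R$, let
$$H(n,s)=\{\lambda\in\Lambda:\lambda\cdot n\le s\}.$$
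We show that $E_R$, seen from a typical lattice point near its boundary, looks like one of these sets with $s$ uniformly distributed.

### 3.1. Admissible domains

Call $n$ *rational* if the group $\Lambda\cdot n\subset\mathbb R$ is discrete, and *irrational* if it is dense. Rational directions are parallel to vectors of the dual lattice, so there are countably many.

**Definition 3.1.** A Lipschitz domain $\Omega$ is *admissible* if, for $\sigma$-almost every $x\in\partial\Omega$, either $n(x)$ is irrational or $\Omega$ coincides with a closed half-space in a neighbourhood of $x$.

**Example 3.2.** The following domains are admissible.

1. Polyhedra with Lipschitz boundary, since the second alternative holds almost everywhere.
2. Convex bodies. The points with a given normal lie in one face. Either this face is $\sigma$-null, or almost all its points are relatively interior and satisfy the second alternative.
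3. Domains with real-analytic boundary. On each boundary component the Gauss map is analytic and non-constant, so its level sets are null.
4. Almost every rotation of a given Lipschitz domain, by Fubini's theorem.

### 3.2. A limit theorem

For randomly translated lattices, the mean number of occurrences of a finite configuration was computed asymptotically by Kiderlen and Rataj [12]. We need a version for a fixed lattice and for functions of infinite range.

**Proposition 3.3.** *Let $\Omega$ be admissible and let $F\in C(\mathcal X)$ satisfy*
$$|F(E)|\le\sum_{\lambda\in\Lambda}w(\lambda)\,|\chi_E(\lambda)-\chi_E(0)|,\tag{3.1}$$
*where $w\ge0$ and $\sum_\lambda|\lambda|w(\lambda)<\infty$. Then*
$$\lim_{R\to\infty}R^{1-D}\sum_{\mu\in\Lambda}F(E_R-\mu)=\frac1v\int_{\partial\Omega}\int_{\mathbb R}F\big(H(n(x),s)\big)\,ds\,d\sigma(x),\tag{3.2}$$
*and the sums and the integral converge absolutely.*

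The proof uses two lemmas. Let $\gamma$ be the volume of the unit ball in $\mathbb R^{D-1}$. For a fixed unit vector $n$, define measures on $\mathbb R$ by
$$m_{L,y}=\frac1{\gamma L^{D-1}}\sum_{\mu\in\Lambda\cap B(y,L)}\delta_{(y-\mu)\cdot n}.$$

**Lemma 3.4.** *If $b\in\mathbb R$ and $a>0$ lies in the closure of $\Lambda\cdot n$, then $m_{L,y}([b,b+a))\to a/v$ as $L\to\infty$, uniformly in $y\in\mathbb R^D$.*

*Proof.* Let $h$ be the diameter of a fundamental cell. Comparing lattice points with cells gives, for each bounded interval $J$,
$$\limsup_{L\to\infty}\ \sup_y\big|v\,m_{L,y}(J)-|J|\big|\le2h.\tag{3.3}$$
Suppose that $a=\lambda\cdot n$ with $\lambda\in\Lambda$. The shift $\mu\mapsto\mu-\lambda$ maps the lattice points with $(y-\mu)\cdot n\in J$ onto those with $(y-\mu)\cdot n\in J+a$. It affects membership in $B(y,L)$ only within distance $|\lambda|$ of the sphere, and the slab contains $O(L^{D-2})$ such lattice points. Hence $m_{L,y}(J+a)=m_{L,y}(J)+O(1/L)$, uniformly in $y$.

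Applying (3.3) to $[b,b+Na)$ therefore gives
$$\limsup_{L\to\infty}\ \sup_y\big|v\,m_{L,y}([b,b+a))-a\big|\le 2h/N$$
for every positive integer $N$. This proves the claim for $a\in\Lambda\cdot n$. In the remaining case $\Lambda\cdot n$ is dense, and the claim follows by monotonicity in $a$. ∎

**Lemma 3.5.** *Let $\Omega$ be admissible, $r\ge1$ and $W=\Lambda\cap B(0,r)$. Suppose that $F(E)$ depends only on $E\cap W$, and vanishes when $\chi_E$ is constant on $W$. Then (3.2) holds.*

*Proof.* Call $\mu\in\Lambda$ *active* if $F(E_R-\mu)\ne0$. Active points lie within distance $r$ of $R\partial\Omega$. Let $L\ge2r$ be an integer and $R\ge L$. By (2.3), every active $\mu$ satisfies
$$a(\mu):=\sigma(R\partial\Omega\cap B(\mu,L))\ge cL^{D-1}.$$
Interchanging sum and integral gives
$$R^{1-D}\sum_\mu F(E_R-\mu)=\int_{\partial\Omega}J_{R,L}\,d\sigma,\qquad J_{R,L}(x)=\sum_{\substack{\mu\in B(Rx,L)\\ \mu\text{ active}}}\frac{F(E_R-\mu)}{a(\mu)}.$$
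By (2.4), $J_{R,L}(x)$ is bounded uniformly in $x,R,L$. The left side does not depend on $L$. By two applications of the reverse Fatou lemma, it thus suffices to prove for almost every $x$ that
$$\limsup_{L\to\infty}\ \limsup_{R\to\infty}\Big|J_{R,L}(x)-\frac1v\int_{\mathbb R} g(s)\,ds\Big|=0,\qquad g(s)=F\big(H(n(x),s)\big).\tag{3.4}$$

Fix a regular point $x$ satisfying one of the alternatives in Definition 3.1, and fix $\varepsilon\in(0,1)$. Write $n=n(x)$, $y=Rx$ and $s_\mu=(y-\mu)\cdot n$.

For fixed $L$ and large $R$, (2.6) shows that active points of $B(y,L)$ have $|s_\mu|\le r+1$. For these points, vague convergence of the surface measures gives
$$a(\mu)=\gamma(L^2-s_\mu^2)^{(D-1)/2}+o(1)\qquad(R\to\infty).$$
This is uniform in $\mu$, because $\mu-y$ stays in a compact set and spheres are null for surface measure on $n^\perp$. Replacing $a(\mu)$ by $\gamma L^{D-1}$ therefore changes $J_{R,L}(x)$ by $O(L^{-2})+o(1)$.

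Next let $\mu\in\Lambda\cap B(y,L)$ and $\lambda\in W$. For large $R$, (2.6) gives
$$\mu+\lambda\in R\Omega\iff\lambda\cdot n\le s_\mu,$$
unless $|s_\mu-\lambda\cdot n|\le\varepsilon$. So $F(E_R-\mu)=g(s_\mu)$, except possibly when $s_\mu$ is within $\varepsilon$ of $W\cdot n$. If $\Omega$ is a closed half-space near $x$, there are no exceptions. If $n$ is irrational, Lemma 3.4 shows that the exceptions have $m_{L,y}$-mass at most $3\varepsilon|W|/v$ for large $L$. In both cases,
$$\limsup_{L\to\infty}\ \limsup_{R\to\infty}\Big|J_{R,L}(x)-\int g\,dm_{L,Rx}\Big|\le 6\varepsilon|W|\,\|F\|_\infty/v .$$
Finally, $g$ is a finite linear combination of indicators of intervals $[b,b')$ with $b,b'\in W\cdot n$. By Lemma 3.4, $\int g\,dm_{L,y}\to v^{-1}\int g\,ds$ uniformly in $y$, whether or not $n$ is rational. Letting $\varepsilon\to0$ proves (3.4). ∎

*Proof of Proposition 3.3.* Write $\Sigma_R(F)$ for the normalized sum in (3.2), and $\Sigma(F)$ for the right side. Absolute convergence follows from (3.1), (2.5) and
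$$\int_{\mathbb R}|\chi_{H(n,s)}(\lambda)-\chi_{H(n,s)}(0)|\,ds=|\lambda\cdot n|.\tag{3.5}$$
Let $F_r(E)=F(E)$ if $\chi_E$ is non-constant on $\Lambda\cap B(0,r)$, and $F_r(E)=0$ otherwise. Then $F_r$ is continuous, and $F-F_r$ satisfies (3.1) with $w$ restricted to $|\lambda|>r$. Hence
$$|\Sigma_R(F-F_r)|+|\Sigma(F-F_r)|\le C\sum_{|\lambda|>r}|\lambda|w(\lambda).$$
For $r'\ge r\ge1$ put $F_{r,r'}(E)=F_r(E\cap B(0,r'))$. Since $\mathcal X$ is compact, $F_{r,r'}\to F_r$ uniformly as $r'\to\infty$. Both functions vanish when $\chi_E$ is constant on $\Lambda\cap B(0,r)$, so
$$|\Sigma_R(F_r-F_{r,r'})|+|\Sigma(F_r-F_{r,r'})|\le C_r\|F_r-F_{r,r'}\|_\infty .$$
Lemma 3.5 applies to $F_{r,r'}$. Now let $R$, $r'$ and $r$ tend to infinity, in this order. ∎

## 4. Eigenvalues of mixed-state Gabor multipliers

We now apply Proposition 3.3 to traces of functions of $G_R$. We then show that admissibility cannot be replaced by smoothness.

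### 4.1. The second term

Define a positive Borel measure on the open interval $(0,1)$ by
$$\rho_\Omega(A)=\frac1{\operatorname{tr}(S)}\int_{\partial\Omega}\int_{\mathbb R}\operatorname{tr}\big(S\,\chi_A(G_{H(n(x),s)})\big)\,ds\,d\sigma(x).$$
The integrand is measurable by the continuity noted in Section 2.1 and a monotone class argument. For $0<t<1$ put
$$\Xi_R(t)=\frac{N_R(t)-|R\Omega\cap\Lambda|\operatorname{tr}(S)}{R^{2d-1}}.$$

**Theorem 4.1.** *Let $S$ be a density operator with respect to $\Lambda$, and let $\Omega$ be admissible.*

*(i) Suppose $M_1(S)<\infty$. Then $\int u(1-u)\,d\rho_\Omega(u)<\infty$. Let $f$ be a Borel function on $[0,1]$ that is continuous at $\rho_\Omega$-almost every point and satisfies $|f(u)-uf(1)|\le C_fu(1-u)$. Then*
$$\operatorname{tr}f(G^S_{R\Omega,\Lambda})=f(1)\,|R\Omega\cap\Lambda|\operatorname{tr}(S)+R^{2d-1}\int\big(f(u)-uf(1)\big)\,d\rho_\Omega(u)+o(R^{2d-1}).$$

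*(ii) Suppose $M_1(S)<\infty$, and put*
$$\Xi(t)=\int\big(\chi_{(t,1]}(u)-u\big)\,d\rho_\Omega(u).$$
*Then (1.1) holds for every $t\in(0,1)$ with $\rho_\Omega(\{t\})=0$, and $\Xi_R\to\Xi$ in $L^1(0,1)$.*

*(iii) Without any moment assumption,*
$$\lim_{R\to\infty}\frac{\operatorname{tr}(G_R-G_R^2)}{R^{2d-1}}=\frac1{2\operatorname{tr}(S)}\sum_{\lambda\in\Lambda}\tilde S(\lambda)\int_{\partial\Omega}|\lambda\cdot n(x)|\,d\sigma(x).$$
*If $M_1(S)=\infty$, this limit is infinite and $\|\Xi_R\|_{L^1(0,1)}\to\infty$.*

The link with Section 3 is the following lemma.

**Lemma 4.2.** *Let $f(u)=u(1-u)h(u)$ with $h\in C[0,1]$, and put $F(E)=\operatorname{tr}(Sf(G_E))$. Then $F\in C(\mathcal X)$, and (3.1) holds with $w=\|h\|_\infty\tilde S$. For finite $E$,*
$$\operatorname{tr}f(G_E)=\sum_{\mu\in\Lambda}F(E-\mu).$$

*Proof.* The map $E\mapsto f(G_E)$ is bounded and strongly continuous, and $S$ is trace-class. Hence $F$ is continuous. Since $|f(u)|\le\|h\|_\infty\min\{u,1-u\}$, the spectral theorem and (2.1) give
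$$|F(E)|\le\|h\|_\infty\min\Big\{\sum_{\lambda\in E}\tilde S(\lambda),\ \sum_{\lambda\in\Lambda\setminus E}\tilde S(\lambda)\Big\}.$$
Use the first sum if $0\notin E$ and the second if $0\in E$. This is (3.1).

For finite $E$ the operator $f(G_E)$ is trace-class, so $\operatorname{tr}f(G_E)=\sum_\mu\operatorname{tr}(\alpha_\mu(S)f(G_E))$. By (2.1), the term with index $\mu$ equals $F(E-\mu)$. ∎

*Proof of Theorem 4.1.* (i) Consider the following measures on $[0,1]$:
$$\nu_R=R^{1-D}\sum_k\lambda_k^{R\Omega}(1-\lambda_k^{R\Omega})\,\delta_{\lambda_k^{R\Omega}},\qquad d\nu=u(1-u)\,d\rho_\Omega,\qquad \nu(\{0,1\})=0 .$$
Lemma 4.2, Proposition 3.3 and the identity $v=\operatorname{tr}(S)$ show that $\nu$ is finite and that $\int h\,d\nu_R\to\int h\,d\nu$ for all $h\in C[0,1]$. By the portmanteau theorem, this extends to bounded Borel functions $h$ that are continuous $\nu$-almost everywhere. Take $h(u)=(f(u)-uf(1))/(u(1-u))$ on $(0,1)$, and use $\operatorname{tr}G_R=|E_R|\operatorname{tr}(S)$.

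(ii) The pointwise statement is (i) for $f=\chi_{(t,1]}$. For the $L^1$ statement put
$$h_u(t)=\frac{\chi_{(0,u)}(t)-u}{u(1-u)},\qquad 0<u<1.$$
The map $u\mapsto h_u$ is continuous into $L^1(0,1)$, and $\|h_u\|_{L^1}=2$. Moreover $\Xi_R=\int h_u\,d\nu_R(u)$ and $\Xi=\int h_u\,d\nu(u)$.

Let $\eta\in C_c(0,1)$ with $0\le\eta\le1$. The map $u\mapsto\eta(u)h_u$ is a uniform limit of finite sums $\sum_i\eta_i(u)g_i$ with $\eta_i\in C[0,1]$ and $g_i\in L^1(0,1)$. So its integrals against $\nu_R$ converge in norm, and
$$\limsup_{R\to\infty}\|\Xi_R-\Xi\|_{L^1}\le4\int(1-\eta)\,d\nu .$$
The right side can be made arbitrarily small because $\nu(\{0,1\})=0$.

(iii) Apply Proposition 3.3 to $F(E)=|\chi_E(\lambda)-\chi_E(0)|$. By (3.5),
$$R^{1-D}|E_R\triangle(E_R-\lambda)|\to\frac1v\int_{\partial\Omega}|\lambda\cdot n|\,d\sigma .$$
This limit is at least $c|\lambda|$, since $|\lambda|^2|\Omega|=\int_{\partial\Omega}(\lambda\cdot x)(\lambda\cdot n)\,d\sigma$ by the divergence theorem. Now pass to the limit in (2.2). Use (2.5) and dominated convergence if $M_1(S)<\infty$, and Fatou's lemma otherwise. The last assertion follows from
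$$\int_0^1(1-2t)\,\Xi_R(t)\,dt=R^{1-D}\operatorname{tr}(G_R-G_R^2).\qquad∎$$

*Remark.* For lattice polygons and rank-one $S$, the formula in (iii) is that of [7]. At the at most countably many atoms of $\rho_\Omega$ we do not claim convergence in (ii). There, monotonicity shows that all limit points of $\Xi_R(t)$ lie in $[\Xi(t),\Xi(t-)]$.

### 4.2. A smooth domain without a second term

**Proposition 4.3.** *For $\Lambda=\mathbb Z^2$ there are a density operator $S$ with finitely supported $\tilde S$ and a compact domain $\Omega$ with $C^\infty$ boundary such that $\Xi_R(t)$ diverges for every $t\in(0,1)$. The quotient $\operatorname{tr}(G_R-G_R^2)/R$ also diverges.*

*Proof.* Let $g=\chi_{[0,1]}$, $e=(1,0)$ and $S=\frac12\big(g\otimes g+\alpha_e(g\otimes g)\big)$, where $g\otimes g$ is the projection onto $g$. In the orthonormal basis $(\pi(\lambda)g)_\lambda$, the operator $G_E$ is diagonal with entries $\frac12(\chi_E(\lambda)+\chi_E(\lambda-e))$.

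Let $r_R$ be the number of maximal horizontal runs of consecutive points in $E_R$. The eigenvalues $1$ and $\frac12$ of $G_R$ have multiplicities $|E_R|-r_R$ and $2r_R$. Thus $|\Xi_R(t)|=r_R/R$ for all $t$, and $\operatorname{tr}(G_R-G_R^2)=r_R/2$. It remains to make $r_R/R$ diverge.

Put $\varepsilon=1/10$. We choose inductively odd primes $p_1<p_2<\cdots$ and finite families $\mathcal I_m$ of closed intervals in $(1,2)$. All the intervals are pairwise disjoint, and those in $\mathcal I_m$ have total length less than $2^{-m}\varepsilon$. At step $m$, take $p_m$ so large that at most $\varepsilon p_m$ points of $p_m^{-1}\mathbb Z$ lie in earlier intervals.

- If $m$ is odd, let $\mathcal I_m$ be empty.
- If $m$ is even, centre a small interval at each point $k/p_m\in(1,2)$ with $k$ odd that is not yet covered. Choose it to contain no other point of $\bigcup_{j\le m}p_j^{-1}\mathbb Z$.

The centres have denominator $p_m$, so the intervals of $\mathcal I_m$ miss all earlier grids.

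Let $\beta$ be a sum of smooth non-negative unimodal bumps, one for each interval and positive exactly on its interior. Choose the heights so that their sum is less than $\varepsilon$ and the series converges in $C^\infty$. Take a smooth convex body $\Omega_0$ with $[0,3]\times[-1,0]\subset\Omega_0\subset\mathbb R\times[-1,0]$, and put
$$\Omega=\{(x,\omega)\in\Omega_0:\omega\le-\beta(x)\}.$$
This domain has $C^\infty$ boundary.

Let $R=p_m$. The set $R\Omega_0\cap\mathbb Z^2$ has $R+1$ runs, one in each row, and no row becomes empty in $E_R$. A bump of height $h$ creates at most $Rh$ new runs in the rows $\omega\le-1$. So these rows gain at most $\varepsilon R$ runs in total.

If $m$ is odd, at most $\varepsilon R$ points are removed from the row $\omega=0$. Hence $r_R\le(1+2\varepsilon)R+1$.

If $m$ is even, consider the $(R-1)/2$ disjoint pairs $\{k,k+1\}$ with $k\in(R,2R)$ odd. For all but at most $\varepsilon R$ of them, $(k,0)$ is removed and $(k+1,0)$ is kept, so that a run starts at $(k+1,0)$. Hence $r_R\ge(\frac32-\varepsilon)R-1$. Since $1+2\varepsilon<\frac32-\varepsilon$, the quotient $r_R/R$ diverges. ∎

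## 5. A Balian–Low theorem for the plunge region

The measure $\rho_\Omega$ can vanish, as it does for orthonormal bases, or be a point mass, as for the window of Proposition 4.3. We now show that neither can happen for a well-localized window.

Write $S=\sum_ms_m\,\varphi_m\otimes\varphi_m$ with $s_m>0$ and $(\varphi_m)$ orthonormal. We say that $S$ has *finite uncertainty* if
$$\sum_ms_m\Big(\int|t|^2|\varphi_m(t)|^2\,dt+\int|\omega|^2|\hat\varphi_m(\omega)|^2\,d\omega\Big)<\infty .$$

**Theorem 5.1.** *Let $S$ be a density operator with respect to $\Lambda$ of finite uncertainty. Then $M_2(S)<\infty$, and the following hold.*

*(i) For every Lipschitz domain $\Omega$ and all $0<a<b<1$ there are $c,C>0$ such that, for all large $R$,*
$$cR^{2d-1}\le\#\{k:a<\lambda_k^{R\Omega}<b\}\le CR^{2d-1}.$$

*(ii) If $\Omega$ is admissible, Lebesgue measure on $(0,1)$ is absolutely continuous with respect to $\rho_\Omega$. In particular, $\Xi$ is strictly decreasing.*

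*(iii) If $\Omega$ is admissible, the function $\Phi(y)=|\{t\in(0,1):\Xi(t)\ge y\}|$ is continuous on $\mathbb R$, and*
$$\sup_{k\ge1}\left|\lambda_k^{R\Omega}-\Phi\Big(\frac{k-|R\Omega\cap\Lambda|\operatorname{tr}(S)}{R^{2d-1}}\Big)\right|\to0\qquad\text{as }R\to\infty .$$

The strategy comes from the quantum Hall effect, where a non-zero Chern number forces a current along an edge [11]. The corresponding principle for truncated projections is familiar in physics [8]. Lemma 5.2 is a mixed-state form of the commutator and curvature arguments of Battle [1] and Luef [13]. Lemma 5.3 is a finite-volume current identity, and Lemma 5.4 allows us to use it with only second moments.

For the rest of the section, $S$ has finite uncertainty and $\Omega$ is a Lipschitz domain.

### 5.1. The Gram projection

The projection $P=VV^*$ on $\mathcal K$ has trace-class matrix entries
$$P(\lambda,\mu)=S^{1/2}\pi(\lambda)^*\pi(\mu)S^{1/2},\qquad\|P(\lambda,\mu)\|_{\mathcal S^2}^2=\tilde S(\lambda-\mu).$$
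Write $\pi(\kappa)\pi(\lambda)=\zeta(\kappa,\lambda)\pi(\kappa+\lambda)$, where $|\zeta|=1$. An operator-valued matrix $A$ is *covariant* if
$$A(\kappa+\lambda,\kappa+\mu)=\zeta(\kappa,\lambda)\overline{\zeta(\kappa,\mu)}A(\lambda,\mu)\qquad(\kappa,\lambda,\mu\in\Lambda).$$
The matrix $P$ is covariant. A bounded operator on $\mathcal K$ is covariant exactly when it commutes with the unitaries $(U_\kappa u)(\kappa+\lambda)=\zeta(\kappa,\lambda)u(\lambda)$. Products and spectral projections therefore inherit covariance.

Let $\mathcal M$ be the Hilbert space of covariant matrices with $\|A\|_{\mathcal M}^2=\sum_\lambda\|A(\lambda,0)\|_{\mathcal S^2}^2<\infty$. By covariance, its inner product can be computed from a column or from a row:
$$\langle A,A'\rangle_{\mathcal M}=\sum_\lambda\operatorname{tr}\big(A(\lambda,0)A'(\lambda,0)^*\big)=\sum_\mu\operatorname{tr}\big(A(0,\mu)A'(0,\mu)^*\big).$$
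Hence the adjoint $A^*(\lambda,\mu)=A(\mu,\lambda)^*$ is antiunitary on $\mathcal M$, and $\mathsf LA=PA$ and $\mathsf RA=AP$ define orthogonal projections on $\mathcal M$.

Let $A^{(L)}$ be obtained from $A$ by deleting the entries with $|\lambda-\mu|>L$. It is a bounded operator on $\mathcal K$, and $A^{(L)}\to A$ in $\mathcal M$. The projections $\mathsf L$ and $\mathsf R$ commute on such matrices, and hence on all of $\mathcal M$.

Let $X_1,\dots,X_D$ be the coordinate functions on $\mathbb R^{2d}$, ordered so that $X_1(x,\omega)=x_1$ and $X_2(x,\omega)=\omega_1$. Define the self-adjoint covariant matrices
$$P_j(\lambda,\mu)=iX_j(\lambda-\mu)P(\lambda,\mu).$$

**Lemma 5.2.** *Each $P_j$ belongs to $\mathcal M$; equivalently, $M_2(S)<\infty$. If $q$ is a polynomial in two variables with $q(0,1)=-q(1,0)$, then*
$$\langle q(\mathsf L,\mathsf R)P_2,P_1\rangle_{\mathcal M}=\frac{i\operatorname{tr}(S)}{2\pi}\,q(1,0).$$

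*Proof.* Let $Z_j$ be the self-adjoint position or momentum operator corresponding to $X_j$. Thus $Z_1=t_1$, $Z_2=(2\pi i)^{-1}\partial_{t_1}$, and $Z_j\pi(z)=\pi(z)(Z_j+X_j(z))$. By finite uncertainty, $S^{1/2}$ maps into the domain of $Z_j$, and $Y_j=Z_jS^{1/2}$ is Hilbert–Schmidt. Put
$$\Gamma_j(\lambda,\mu)=Y_j^*\pi(\lambda)^*\pi(\mu)S^{1/2}.$$
From $\sum_\mu\alpha_\mu(S)=I$ we obtain $\Gamma_j\in\mathcal M$ and
$$\langle\Gamma_j,\Gamma_k\rangle_{\mathcal M}=\operatorname{tr}(Y_j^*Y_k),\qquad\mathsf R\Gamma_j=\Gamma_j,\qquad\mathsf L\Gamma_j^*=\Gamma_j^*.$$
The symmetry of $Z_j$, applied between the ranges of $\pi(\mu)S^{1/2}$ and $\pi(\lambda)S^{1/2}$, gives
$$\Gamma_j^*(\lambda,\mu)+X_j(\mu)P(\lambda,\mu)=\Gamma_j(\lambda,\mu)+X_j(\lambda)P(\lambda,\mu).$$
Thus $P_j=i(\Gamma_j^*-\Gamma_j)\in\mathcal M$.

The identity $P=P^2$ gives $P_j=PP_j+P_jP$ entry by entry; the sums converge by Cauchy–Schwarz. So $P_j$ has components only in the joint eigenspaces $(\mathsf L,\mathsf R)=(0,1)$ and $(1,0)$. These components are $Q_j$ and $Q_j^*$ respectively, where
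$$Q_j=(1-\mathsf L)P_j=-i(1-\mathsf L)\Gamma_j .$$
Also $0=\mathsf{LR}P_j=i\big((\mathsf L\Gamma_j)^*-\mathsf L\Gamma_j\big)$. Hence $\mathsf L\Gamma_j$ is self-adjoint, and $\langle\mathsf L\Gamma_1,\mathsf L\Gamma_2\rangle_{\mathcal M}$ is real. Therefore
$$\operatorname{Im}\langle Q_1,Q_2\rangle_{\mathcal M}=\operatorname{Im}\operatorname{tr}(Y_1^*Y_2)=\sum_ms_m\operatorname{Im}\langle Z_2\varphi_m,Z_1\varphi_m\rangle=\frac{\operatorname{tr}(S)}{4\pi},$$
where the last step is an integration by parts. Finally,
$$\langle q(\mathsf L,\mathsf R)P_2,P_1\rangle_{\mathcal M}=q(0,1)\langle Q_2,Q_1\rangle_{\mathcal M}+q(1,0)\langle Q_2^*,Q_1^*\rangle_{\mathcal M}=2i\,q(1,0)\operatorname{Im}\langle Q_1,Q_2\rangle_{\mathcal M}.\qquad∎$$

### 5.2. A trace identity and a boundary estimate

For $E\subset\Lambda$ put $T_E=\chi_EP\chi_E$. It has the same non-zero eigenvalues as $G_E$, with the same multiplicities. We abbreviate $\chi=\chi_{E_R}$ and $T=T_{E_R}$. On $\chi\mathcal K$ the $X_j$ act as bounded commuting multiplication operators, and we put
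$$T_j=i[X_j,T]=\chi P_j\chi .$$

**Lemma 5.3.** *For every real polynomial $p$ with $p(0)=p(1)=0$,*
$$\lim_{R\to\infty}R^{-D}\operatorname{tr}\big(X_1\,p(T)\,T_2\,p(T)\big)=-\frac{|\Omega|}{2\pi}\int_0^1p(u)^2\,du .$$

*Proof.* Let $\phi(u)=\int_0^up^2$. There is a polynomial $q(a,b)=\sum q_{kl}a^kb^l$ such that
$$\phi(a)-\phi(b)=(a-b)p(a)p(b)+(a-b)^2q(a,b),$$
and it satisfies $q(1,0)=-q(0,1)=\phi(1)$. Substitute left and right multiplication by $T$ for $a$ and $b$, and apply both sides to $X_2$. Since $[T,X_2]=iT_2$, we get
$$[\phi(T),X_2]=i\,p(T)T_2p(T)+i\sum_{k,l}q_{kl}\,[T,T^kT_2T^l]$$
on $\chi\mathcal K$. All terms are trace-class. Multiply by $X_1$ and take the trace. The left side gives $\operatorname{tr}(\phi(T)[X_2,X_1])=0$. On the right we use $\operatorname{tr}(X_1[T,A])=-i\operatorname{tr}(T_1A)$. The result is
$$\operatorname{tr}\big(X_1p(T)T_2p(T)\big)=i\sum_{k,l}q_{kl}\operatorname{tr}(T_1T^kT_2T^l).\tag{5.1}$$

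We claim that, for $k,l\ge0$,
$$|E_R|^{-1}\operatorname{tr}(T_1T^kT_2T^l)\to\langle\mathsf L^k\mathsf R^lP_2,P_1\rangle_{\mathcal M}.\tag{5.2}$$
For $A\in\mathcal M$ we have $\|\chi A\chi\|_{\mathcal S^2}^2\le|E_R|\,\|A\|_{\mathcal M}^2$. So replacing $P_j$ by $P_j^{(L)}$ changes both sides of (5.2) by an amount that tends to zero as $L\to\infty$, uniformly in $R$. After this replacement, covariance shows that the trace equals $\sum_{\mu\in E_R}F(E_R-\mu)$, where
$$F(E)=\operatorname{tr}\big(\chi_{\{0\}}P_1^{(L)}\chi_ET_E^kP_2^{(L)}\chi_ET_E^l\big).$$
The operator $\chi_{\{0\}}P_1^{(L)}$ is trace-class. The other factors are uniformly bounded and strongly continuous in $E$. Hence $F\in C(\mathcal X)$. For each $r$, all but $o(|E_R|)$ points $\mu\in E_R$ satisfy $E_R-\mu\supset\Lambda\cap B(0,r)$. The average over $\mu\in E_R$ therefore tends to $F(\Lambda)=\langle\mathsf L^k\mathsf R^lP_2^{(L)},P_1^{(L)}\rangle_{\mathcal M}$. This proves (5.2).

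The lemma follows from (5.1), (5.2), Lemma 5.2 and $R^{-D}|E_R|\operatorname{tr}(S)\to|\Omega|$. ∎

If $P_2$ were a bounded operator, this would already give a lower bound for $\operatorname{tr}p(T)^2$. We only know that $P_2\in\mathcal M$, and the next estimate compensates for this.

**Lemma 5.4.** *For every self-adjoint $A\in\mathcal M$ that is bounded on $\mathcal K$,*
$$\operatorname{tr}\big((T-T^2)|A|\big)\le CR^{D-1}\|A\|_{\mathcal M},$$
*with $C$ independent of $A$ and $R$.*

*Proof.* We may assume $A\ne0$. Put $K=(I-\chi)P\chi$, so that $K^*K=T-T^2$ and $\|K\|\le1$. For $u>0$, let $e_u$ be the spectral projection of $|A|$ for $(u,\infty)$. By covariance, $\theta(u)=\|\chi_{\{\mu\}}e_u\|_{\mathcal S^2}^2$ does not depend on $\mu$. The spectral theorem gives
$$\int_0^\infty2u\,\theta(u)\,du=\|A\|_{\mathcal M}^2,\qquad\operatorname{tr}\big((T-T^2)|A|\big)=\int_0^\infty\|Ke_u\|_{\mathcal S^2}^2\,du .$$

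For $r>0$ let $E'=\{\mu\in E_R:\operatorname{dist}(\mu,\Lambda\setminus E_R)\le r\}$. Then $|E'|\le CrR^{D-1}$ for every $r>0$. Indeed, $E'$ is empty if $r$ is less than the minimal distance in $\Lambda$. Otherwise the bound follows from (2.4) for $r\le R$, and from $|E_R|\le CR^D$ for $r>R$. By (2.5), we also have
$$\|K\chi_{E_R\setminus E'}\|_{\mathcal S^2}^2\le\sum_{|\lambda|>r}\tilde S(\lambda)\,|E_R\triangle(E_R-\lambda)|\le CR^{D-1}\sum_{|\lambda|>r}|\lambda|\tilde S(\lambda).$$
Splitting $K=K\chi_{E'}+K\chi_{E_R\setminus E'}$, we obtain
$$\|Ke_u\|_{\mathcal S^2}^2\le CR^{D-1}\Big(r\,\theta(u)+\sum_{|\lambda|>r}|\lambda|\tilde S(\lambda)\Big).$$
Choose $r=u/\|A\|_{\mathcal M}$. The integral of the bracket over $u>0$ then equals $\big(\frac12+M_2(S)\big)\|A\|_{\mathcal M}$. ∎

### 5.3. The eigenvalue profile

*Proof of Theorem 5.1.* Lemma 5.2 gives $M_2(S)<\infty$, and hence $M_1(S)<\infty$. By (2.2) and (2.5),
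$$\operatorname{tr}(G_R-G_R^2)\le CR^{D-1}.\tag{5.3}$$

Let $p$ be as in Lemma 5.3, and put $m(p)=\sup_{0<u<1}p(u)^2/(u(1-u))$. Fix $L$, take $N\ge\max\{L,\operatorname{diam}(R\Omega)\}$, and put $A=P_2^{(N)}-P_2^{(L)}$. Then
$$T_2=\chi(P_2^{(L)}+A)\chi,\qquad\|A\|_{\mathcal M}\le\|P_2-P_2^{(L)}\|_{\mathcal M}.$$
Splitting $A$ into its positive and negative parts gives
$$\|p(T)Ap(T)\|_{\mathcal S^1}\le\operatorname{tr}\big(p(T)^2|A|\big)\le m(p)\operatorname{tr}\big((T-T^2)|A|\big).$$
Since $p(T)=\chi p(T)\chi$ and $\|X_1\chi\|\le CR$, Lemma 5.4 yields
$$R^{-D}\big|\operatorname{tr}\big(X_1p(T)T_2p(T)\big)\big|\le C\|P_2^{(L)}\|\,R^{1-D}\operatorname{tr}p(G_R)^2+C\,m(p)\,\|P_2-P_2^{(L)}\|_{\mathcal M}.$$
Now apply Lemma 5.3 and choose $L$ large. For each $\varepsilon>0$ we obtain a constant $C_\varepsilon$, independent of $p$, such that
$$\int_0^1p^2\le C_\varepsilon\liminf_{R\to\infty}R^{1-D}\operatorname{tr}p(G_R)^2+\varepsilon\,m(p).\tag{5.4}$$
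This extends to every real $p\in C_c(0,1)$. To see this, write $p(u)=u(1-u)g(u)$ and approximate $g$ uniformly by polynomials. All three terms converge, the middle one by (5.3).

(i) The upper bound follows from (5.3). For the lower bound, take a non-zero $p\in C_c(a,b)$ with $0\le p\le1$. Then apply (5.4) with $\varepsilon\,m(p)=\frac12\int p^2$.

(ii) By Theorem 4.1, the lower limit in (5.4) equals $\int p^2\,d\rho_\Omega$. Let $J\subset(0,1)$ be a non-empty compact set with $\rho_\Omega(J)=0$. Choose $p_j\in C_c(0,1)$ decreasing pointwise to $\chi_J$. Then (5.4) and dominated convergence give $|J|\le\varepsilon\,m(p_1)$ for every $\varepsilon>0$. Hence $|J|=0$, and inner regularity of Lebesgue measure gives absolute continuity. In particular,
$$\Xi(a)-\Xi(b)=\rho_\Omega((a,b])>0\qquad(0<a<b<1).$$

(iii) This is an inversion of the counting function, as in [3]. Since $N_R(t)\ge k$ exactly when $\lambda_k^{R\Omega}>t$,
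$$\lambda_k^{R\Omega}=\Phi_R\Big(\frac{k-|E_R|\operatorname{tr}(S)}{R^{D-1}}\Big),\qquad\Phi_R(y)=|\{t\in(0,1):\Xi_R(t)\ge y\}|.$$
By (ii), each level set of $\Xi$ contains at most one point. So $\Phi$ is continuous, with limits $1$ at $-\infty$ and $0$ at $+\infty$. By Theorem 4.1, $\Xi_R\to\Xi$ almost everywhere, so $\Phi_R\to\Phi$ pointwise. The functions $\Phi_R$ are monotone with values in $[0,1]$, and therefore the convergence is uniform on $\mathbb R$. ∎

*Remark.* The exponent $2$ in the definition of finite uncertainty cannot be lowered. By [2], there is an orthonormal Gabor basis of $L^2(\mathbb R)$ whose window $g$ satisfies
$$\int|g(t)|^2\frac{1+t^2}{\log^3(2+|t|)}\,dt<\infty,$$
and the same holds for $\hat g$. For $S=g\otimes g$ every $G_E$ is a projection, so (i)–(iii) all fail. Conversely, (i) contains the Balian–Low theorem for orthonormal Gabor bases on arbitrary lattices.

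We close with the rank-one case, for which the conclusions also appear to be new.

**Corollary 5.5.** *Let $(\pi(\lambda)\varphi)_{\lambda\in\Lambda}$ be a tight Gabor frame with frame constant $1$, where $|t|\varphi$ and $|\omega|\hat\varphi$ belong to $L^2(\mathbb R^d)$. Let $\Omega\subset\mathbb R^{2d}$ be a convex body. Then the Gabor multipliers with masks $\chi_{R\Omega}$ satisfy (1.1) for all but countably many $t$, with $\Xi$ strictly decreasing. Their eigenvalues converge to the continuous profile $\Phi$ uniformly in the index, in the sense of Theorem 5.1(iii).*

*Proof.* Apply Theorems 4.1 and 5.1 to $S=\varphi\otimes\varphi$, using Example 3.2. ∎
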